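\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
        {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\Pf}{\mathfrak{P}}
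\newcommand{\Qf}{\mathfrak{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Wild quotient singularities and finite images\\ of regular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  By a recent theorem of Liu, a normal finite image of a regular scheme has
  quotient singularities if the degree is invertible. We show that without the
  hypothesis on the degree this is false in every residue characteristic $p>0$,
  even if arbitrary wild actions are allowed. We also show that in
  characteristic $p$ it is true whenever the extension of function fields is
  normal. In particular, every purely inseparable quotient of a regular ring is
  the quotient of another regular ring by a group $(\ZZ/p)^r$. We deduce that
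  local uniformization in characteristic $p$, in any given dimension, is
  equivalent to its special case for quotients by an automorphism of order $p$.
\end{abstract}

\section*{Introduction}

Suppose that a finite group $G$ acts on a regular scheme $X$. If the order of
$G$ is invertible, the singularities of $X/G$ form a small and well understood
class. Little is known in the wild case, already for $G=\ZZ/p$. Wewers
\cite{Wewers} proposed to resolve such quotients by modifying $X$ equivariantly.
For this purpose he gave a criterion for the regularity of $X/G$, which Kir\'aly
and L\"utkebohmert \cite{KL} then sharpened. This paper is about two questions
behind that program. Which singularities are wild quotient singularities? And
how much of the general resolution problem do they contain?

A quotient singularity is normal and is a finite image of a regular scheme. Over
the complex numbers the converse is due to Brieskorn \cite{Brieskorn} for
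surfaces. In higher dimension it was a question of Gurjar and a conjecture of
Koll\'ar, see \cite[\S 1]{Liu}. Liu \cite{Liu} has now proved it for all covers
of invertible degree, also in mixed characteristic; he reports that Zheng Xu
obtained the case of varieties independently. For covers of degree divisible by
$p$, it has been known since Artin \cite{Artin77} that one cannot ask for an
action which is free in codimension one. This does not decide the matter,
because in the wild case ramification along divisors cannot be divided out.

We prove two results which point in opposite directions. Theorem \ref{posthm}
says that the obvious candidates for a counterexample, namely the quotients by
foliations and by finite group schemes over the ground field, are all quotients
by finite groups. Theorem \ref{negthm} says that counterexamples exist
nevertheless, for every $p$, in equal and in mixed characteristic. Together with
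Temkin's inseparable local uniformization \cite{Temkin}, the first result
answers the local form of our second question: uniformizing $\ZZ/p$-quotient
singularities is as hard as uniformizing all singularities in characteristic
$p$ (Theorem \ref{luthm}). This is a reduction only. We do not prove local
uniformization.

\section{The main results} \label{sec1}

\subsection{} \label{sec1.1}

Let $A$ be a noetherian domain with fraction field $K$. A \emph{regular cover}
of $A$ is a regular domain $B\supset A$ which is finite over $A$. Its
\emph{degree} is that of the field extension $\Frac(B)/K$, and we call it
\emph{Galois}, \emph{normal} or \emph{purely inseparable} if this field
extension is.

Assume that $A$ is integrally closed. We call $A$ a \emph{quotient} if $A=C^G$
for a finite group $G$ of automorphisms of a regular domain $C$. Equivalently,
$A$ has a Galois regular cover. Nothing is required of the order of $G$ or of
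the ramification. As in \cite{Liu}, a variety \emph{has quotient singularities}
if it is \'etale locally the quotient of a smooth variety by a finite group.
Over an algebraically closed field, the completed local rings of such a variety
at closed points are quotients.

\begin{prob} \label{mainprob}
  Let $A$ be a complete normal local domain with algebraically closed residue
  field. If $A$ has a regular cover, is $A$ a quotient?
\end{prob}

In the tame case the answer is yes.

\begin{thm}[Liu] \label{liuthm}
  If $A$ is as in Problem \ref{mainprob} and has a regular cover whose degree is
  invertible in $A$, then $A$ is a quotient.
\end{thm}

\begin{proof}
  This is contained in \cite[Theorem 1.2]{Liu}.
\end{proof}

Our proofs do not depend on this theorem.

\subsection{} \label{sec1.2}

The first result needs no completeness or excellence assumption.

\begin{thm} \label{posthm}
  Let $A$ be an integrally closed noetherian domain of characteristic $p$ which
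  is not a field. Let $B$ be a regular cover of $A$ such that $L:=\Frac(B)$ is a
  normal extension of $K$, of inseparable degree $p^r$. Then $A$ is a quotient.

  More precisely, for every ideal $\ida\neq 0$ of $A$ there are a Galois regular
  cover $C$ of $A$, with group $\Aut(L/K)\times(\ZZ/p)^r$, and an isomorphism of
  $A$-modules $B\to C$ which induces an isomorphism of rings
  $B/\ida B\to C/\ida C$.
\end{thm}

The second result answers Problem \ref{mainprob} in the negative.

\begin{thm} \label{negthm}
  Let $k$ be an algebraically closed field of characteristic $p>0$.
  \begin{enumerate}
  \item[(i)] Let $q\geq 3$ be a power of $p$ and
    $a:=s_1^{q^2-1}-s_2^{q^2-1}$. The hypersurface $Y\subset\Aff^5_k$ given by
    \begin{equation} \label{eqY}
       u^2-u\,(z^q-a\,v^{q-1}z)-v^{q+1}=0
    \end{equation}
    is normal, and an open neighborhood of the origin in $Y$ is the image of a
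    smooth variety under a finite morphism of degree $q(q+1)$. But
    $\hat{\OO}_{Y,0}$ is not a quotient.
  \item[(ii)] There is a finite surjective morphism from $\PP^6_k$ onto a normal
    projective variety which does not have quotient singularities.
  \item[(iii)] There is a complete normal local domain of characteristic $0$,
    with residue field $k$, which has a regular cover and is not a quotient.
  \end{enumerate}
\end{thm}

Theorem \ref{posthm} and its consequences are proved in Section \ref{sec2}.
Section \ref{sec3} provides a necessary condition for being a quotient, and
Section \ref{sec4} uses it to prove Theorem \ref{negthm}. We first record the
consequences.

\begin{cor} \label{cor1}
  Let $k$ be algebraically closed of characteristic $p$. Let $A$ be a normal
  domain which is a finitely generated $k$-algebra, or a complete local
  $k$-algebra with residue field $k$.
  \begin{enumerate}
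  \item[(i)] Let $A\subset A'$ be a finite purely inseparable extension of
    normal domains. Then $A$ is a quotient if and only if $A'$ is.
  \item[(ii)] If $A$ is the ring of invariants of a finite $k$-group scheme
    acting on a regular cover of $A$, then $A$ is a quotient.
  \end{enumerate}
\end{cor}

By (ii), the quotient singularities by finite group schemes studied in
\cite{LMM} are quotients by finite groups. It also follows that the singularity
\eqref{eqY} is not the quotient of a regular ring by any finite $k$-group
scheme.

\begin{exa} \label{exa1}
  Let $d\geq 2$, let $f\in k[[x_1,\ldots,x_d]]$ have order at least $2$ and an
  isolated critical point, and set $A:=k[[x_1,\ldots,x_d]][z]/(z^p-f)$. This
  ring is normal and singular, and $B:=k[[x_1^{1/p},\ldots,x_d^{1/p}]]$ is a
  purely inseparable regular cover of degree $p^{d-1}$. So $A=C^G$ with $C$
  regular and $G=(\ZZ/p)^{d-1}$. For instance, the rational double point
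  $z^5=x^2+y^3$ in characteristic $5$ is a $\ZZ/5$-quotient.

  The group $G$ is necessarily generated by inertia groups of divisors. Indeed,
  let $G'$ be the subgroup which they generate. Then $C^{G'}$ is \'etale over
  $A$ in codimension one. By purity its fraction field embeds into $\Frac(B)$
  over $K$, and therefore $G'=G$. For a tame action this property would force
  $A$ to be regular.
\end{exa}

\begin{rem} \label{rem1}
  The hypersurface \eqref{eqY} is a family of surface singularities over the
  $(s_1,s_2)$-plane. It is obtained by dividing a smooth germ by
  $H\times\mu_{q+1}$, where $H\subset\mathbb{G}_a$ is the nonconstant group
  scheme $X^q=aX$. The action of $H$ is modeled on the actions of Artin
  \cite{Artin75} and of Lorenzini and Schr\"oer \cite{LS}. The proof plays the
  two factors against each other. In a Galois regular cover, the factor
  $\mu_{q+1}$ would force the components over the singular locus to be regular,
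  while the factor $H$ would force them to dominate the surface $w^{q-1}=a$.
\end{rem}

This method needs a singular locus of dimension at least two, and leaves the
following open.

\begin{question}
  Does Problem \ref{mainprob} have a positive answer in dimension $2$ or $3$, or
  for isolated singularities?
\end{question}

\subsection{} \label{sec1.3}

Now let $k$ be any field of characteristic $p$, let $K/k$ be a finitely
generated field extension and $\OO\supset k$ a valuation ring of $K$. A
\emph{local model} of $\OO$ is the localization, at the center of $\OO$, of a
finitely generated $k$-subalgebra of $\OO$ with fraction field $K$. It is
\emph{uniformizable} if it is contained in a regular local model of $\OO$. It is
a \emph{$G$-quotient} if it has a Galois regular cover with group $G$ which is a
local ring. The local uniformization conjecture predicts that all local models
are uniformizable. It is known in transcendence degree at most three \cite{CP}.

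\begin{thm} \label{luthm}
  \begin{enumerate}
  \item[(i)] Every local model of $\OO$ is contained in one which is a
    $(\ZZ/p)^r$-quotient, for some $r\geq 0$.
  \item[(ii)] Fix $k$ and $d$, and consider all pairs $(K,\OO)$ with $K/k$ of
    transcendence degree $d$. If all local models which are $\ZZ/p$-quotients
    are uniformizable, then all local models are uniformizable.
  \end{enumerate}
\end{thm}

\begin{rem}
  De Jong \cite[\S 7]{deJong} reaches quotient singularities globally, but only
  after a purely inseparable extension of $K$ and without control of the group.
  Knaf and Kuhlmann \cite{KK} uniformize valuations in finite Galois extensions,
  again without control of the group. Temkin \cite[Remark 1.3.5]{Temkin} reduces
  local uniformization to the hypersurfaces $z^p=f$, for $[k:k^p]<\infty$. His
  induction ascends a tower of inseparable extensions, and ours descends one.
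\end{rem}

\section{Artin--Schreier deformations of inseparable covers} \label{sec2}

In \cite{Wewers} a fiercely ramified automorphism of order $p$ is studied
through the derivation which it induces on its fixed divisor. Here we go from an
inseparable cover to an automorphism. Replacing $X^p-\alpha$ by
$X^p-h^{p-1}X-\alpha$ is a familiar device, see for instance \cite{Kuhlmann}
and, for a variant, \cite{Singh}. The point is that it can be done without
changing the underlying module of the cover, even if this module is far from
flat. Regularity is then preserved.

\subsection{} \label{sec2.1}

We begin with one step of degree $p$.

\begin{lem} \label{lem2.1}
  Let $A$ be a noetherian domain of characteristic $p$, with fraction field $K$,
  and let $\ida$ be a nonzero proper ideal. Let $B$ be a regular cover of $A$
  with fraction field $L$. Suppose that $L=L_1[X]/(X^p-\alpha)$ for a field
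  $K\subset L_1\subset L$ and some $\alpha\in L_1$. Then there are an element
  $h\neq 0$ of $A$ and a regular cover $B'$ of $A$ such that
  \begin{enumerate}
  \item[(i)] $\Frac(B')\cong L_1[X]/(X^p-h^{p-1}X-\alpha)$ as a $K$-algebra,
  \item[(ii)] some isomorphism of $A$-modules $B\to B'$ induces an isomorphism
    of rings $B/\ida B\to B'/\ida B'$.
  \end{enumerate}
\end{lem}

\begin{proof}
  View $L$ as the $L_1$-vector space of polynomials in $X$ of degree less than
  $p$. For $h\in A$ let $\mu_h:L\times L\to L$ denote multiplication modulo
  $X^p-h^{p-1}X-\alpha$. Then $\mu_0$ is the multiplication of the field $L$,
  and
  \begin{equation} \label{eq2.1}
     \mu_h=\mu_0+h^{p-1}\nu ,
  \end{equation}
  where $\nu$ is the $L_1$-bilinear map with $\nu(X^i,X^j)=0$ for $i+j<p$ and
  $\nu(X^i,X^j)=X^{i+j-p+1}$ for $i+j\geq p$. Note that $\nu$ does not depend on
  $h$.

  The ring $B_1:=B\cap L_1$ is finite over $A$ and spans $L_1$ over $K$. Both
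  $B$ and $\bigoplus_{i<p}B_1X^i$ are finitely generated $A$-modules which span
  $L$ over $K$. Hence there is an element $f\neq 0$ of $\ida$ with
  \begin{equation} \label{eq2.2}
     f\cdot\nu(B,B)\subset B,\qquad \alpha\in B_1[1/f],\qquad
     B[1/f]=\bigoplus_{i<p}B_1[1/f]\,X^i .
  \end{equation}
  Set $h:=f^3$. By \eqref{eq2.1} and \eqref{eq2.2},
  \[
     \mu_h(b,c)-\mu_0(b,c)\in f^2B\qquad\text{for all $b,c\in B$.}
  \]
  So $B$ is closed under $\mu_h$, and $B':=(B,\mu_h)$ is a finite
  $B_1$-subalgebra of $(L,\mu_h)$. Moreover,
  \begin{equation} \label{eq2.3}
     B'/f^2B'=B/f^2B
  \end{equation}
  as $B_1$-algebras. This gives (ii). Since $B'\otimes_AK=(L,\mu_h)$, it remains
  to show that $B'$ is a regular domain.

  Let $\Pf'$ be a prime of $B'$ containing $f$, and let $\Pf$ be the prime of
  $B$ which corresponds to it under \eqref{eq2.3}. The element $f^2$ is a
  nonzerodivisor in $B'_{\Pf'}$ and in $B_\Pf$, and in both rings it lies in the
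  square of the maximal ideal. By \eqref{eq2.3} the two rings therefore have the
  same dimension and the same embedding dimension. So $B'_{\Pf'}$ is regular.

  By \eqref{eq2.2} the regular ring $B[1/f]$ is faithfully flat over $B_1[1/f]$,
  so the latter is regular. The ring
  \[
     B'[1/f]=B_1[1/f][X]/(X^p-h^{p-1}X-\alpha)
  \]
  is \'etale over it, because $h$ is invertible. Thus $B'$ is regular.

  In particular, $B'$ is a finite product of domains, each of them finite and
  torsion free over $B_1$. Since $f\in\ida$ is not a unit, some prime $\q$ of
  $B_1$ contains $f$. Every factor of $B'$ has a prime over $\q$. On the other
  hand $B$ has only one prime over $\q$, because $B^p\subset B_1$, and by
  \eqref{eq2.3} the same holds for $B'$. So there is only one factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{posthm}]
  We may shrink $\ida$ and assume that it is proper. Since $L/K$ is normal, we
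  have $L=N\otimes_KP$, where $N/K$ is Galois with group $\Aut(L/K)$ and $P/K$
  is purely inseparable of degree $p^r$. We use induction on $r$. If $r=0$ we
  take $C:=B$. This is the integral closure of $A$ in $N$, so $\Gal(N/K)$ acts
  on it, with invariants $B\cap K=A$.

  If $r>0$, write $P=P_1[X]/(X^p-\alpha)$ with $[P_1:K]=p^{r-1}$, and apply
  Lemma \ref{lem2.1} to $L_1:=N\otimes_KP_1$. With $Z:=X/h$ and
  $\beta:=\alpha/h^p\in P_1$ we get
  \[
     \Frac(B')\cong N\otimes_K P_1[Z]/(Z^p-Z-\beta).
  \]
  The element $\beta_0:=\beta^{p^{r-1}}$ lies in $K$, and
  $\beta_0-\beta=\gamma^p-\gamma$ for
  $\gamma:=\sum_{0\leq i<r-1}\beta^{p^i}\in P_1$. Translating $Z$ by $\gamma$ we
  find
  \[
     \Frac(B')\cong N'\otimes_KP_1,\qquad
     N':=N\otimes_KK[Z]/(Z^p-Z-\beta_0).
  \]
  The finite $K$-algebra $N'$ embeds into a field, so it is a field. It is
  Galois over $K$ with group $\Gal(N/K)\times\ZZ/p$. Now apply the induction
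  hypothesis to $B'$ and compose the two module isomorphisms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
  We may assume that $A$ is not a field.

  (i) A Galois regular cover of $A'$ is a normal regular cover of $A$. So if
  $A'$ is a quotient, then so is $A$, by Theorem \ref{posthm}. For the converse,
  apply this to the extension $(A')^{p^n}\subset A$ with $n$ large. It is finite
  because $k$ is perfect, and $(A')^{p^n}$ is isomorphic to $A'$ as a ring.

  (ii) Let $A=B^{\mathcal{G}}$, and write $\mathcal{G}=\mathcal{G}^0\rtimes G$
  with $\mathcal{G}^0$ infinitesimal and $G=\mathcal{G}(k)$. The augmentation
  ideal of $\mathcal{G}^0$ is nilpotent, so $\mathcal{G}^0$ fixes $B^{p^n}$ for
  large $n$. Then $(B^G)^{p^n}\subset A\subset B^G$, and (i) applies.
\end{proof}

\subsection{} \label{sec2.2}

We return to the notation of Section \ref{sec1.3}. If $L/K$ is finite and purely
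inseparable, we write $\OO_L$ for the unique valuation ring of $L$ over $\OO$.
We use the following form of \cite[Theorem 1.3.2]{Temkin}.

\begin{thm}[Temkin] \label{temkinthm}
  For every local model $A$ of $\OO$ there are a finite purely inseparable
  extension $L/K$ and a regular local model of $\OO_L$ which contains $A$.
\end{thm}

\begin{lem} \label{lem2.2}
  Assume $\OO\neq K$. Let $L/K$ be purely inseparable of degree $p^r$, and let
  $B$ be a regular local model of $\OO_L$. Then $B\cap K$ is a local model of
  $\OO$ and a $(\ZZ/p)^r$-quotient.
\end{lem}

\begin{proof}
  Write $B=(B_0)_\Pf$ with $B_0$ normal and finitely generated over $k$. Set
  $A_0:=B_0\cap K$ and $\p:=\Pf\cap A_0$. The ring $B_0$ is finite over its
  finitely generated subalgebra $k[B_0^{p^r}]$, which is contained in $A_0$. So
  $A_0$ is a normal finitely generated $k$-algebra with fraction field $K$, and
  $B_0$ is finite over it. As $\Pf$ is the only prime over $\p$, we have
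  $B=(B_0)_\p$ and $B\cap K=(A_0)_\p$. Thus $B\cap K$ is a normal local model of
  $\OO$, and $B$ is a purely inseparable regular cover of it. Apply Theorem
  \ref{posthm} with $\ida$ the maximal ideal of $B\cap K$. The resulting cover
  $C$ is local, because $C/\ida C\cong B/\ida B$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{luthm}]
  The case $\OO=K$ is trivial. Otherwise, let $A$ be a local model and choose
  $L$ and a regular local model $B\supset A$ of $\OO_L$ as in Theorem
  \ref{temkinthm}. Then $A\subset B\cap K$, and (i) follows from Lemma
  \ref{lem2.2}.

  For (ii), choose a tower $K=K_0\subset\cdots\subset K_r=L$ with steps of
  degree $p$. Suppose that $i>0$ and that $\OO_{K_i}$ has a regular local model
  $B_i\supset A$, as is the case for $i=r$. By Lemma \ref{lem2.2},
  $B_i\cap K_{i-1}$ is a local model of $\OO_{K_{i-1}}$ and a $\ZZ/p$-quotient.
  By hypothesis it lies in a regular local model $B_{i-1}$, and
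  $B_{i-1}\supset A$. After $r$ steps we arrive at a regular local model of
  $\OO$ which contains $A$.
\end{proof}

\section{Tame fixed loci and the monodromy of inertia} \label{sec3}

To show that a ring is not a quotient we have to exclude all finite groups, with
arbitrary ramification along divisors. Proposition \ref{prop3.1} below does this
by looking only at the preimage of one singular stratum.

\subsection{} \label{sec3.1}

For an automorphism $\sigma$ of a ring $C$, let $\I_\sigma(C)$ be the ideal
generated by all elements $\sigma(c)-c$. So $\sigma$ lies in the inertia group
of a prime $\Pf$ if and only if $\I_\sigma(C)\subset\Pf$. The next lemma is well
known; we include a proof which is valid in mixed characteristic.

\begin{lem} \label{lem3.1}
  Let $(C,\m)$ be a regular local ring and $\sigma$ an automorphism of finite
  order $n\in C^\times$, with $\I_\sigma(C)\subset\m$. Then $C/\I_\sigma(C)$ is
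  a regular local ring.
\end{lem}

\begin{proof}
  Write $\I:=\I_\sigma(C)$ and $e:=n^{-1}\sum_i\sigma^i$. The $C^\sigma$-module
  $\ker(e)$ satisfies $(\sigma-1)C\subset\ker(e)\subset\I$, so it generates
  $\I$. Since $e(c)\equiv c\pmod{\m}$, the ring $C^\sigma$ maps onto $C/\m$.
  Choose $x_1,\ldots,x_r\in\ker(e)$ whose classes are a basis of the image of
  $\ker(e)$ in $\m/\m^2$. Every $c\in\ker(e)$ can be written as
  $c=\sum c_ix_i+d$ with $c_i\in C^\sigma$ and $d\in\m^2$. Then $e(d)=0$, so
  $d=n^{-1}\sum_i(d-\sigma^i(d))$. This lies in $\m\I$, because
  $(\sigma^i-1)\m^2\subset\m\I$. By Nakayama's lemma $\I=(x_1,\ldots,x_r)$, and
  these elements are part of a regular system of parameters.
\end{proof}

We shall use three standard facts about the integral closures of a normal
noetherian domain in finite Galois extensions. First, an inertia group maps onto
the inertia group in any Galois subextension, and a decomposition group maps
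onto the automorphism group of the residue field extension, which is normal
\cite[Ch.~V, \S 2]{Bourbaki}. Second, the extension is \'etale at a prime if and
only if the inertia group is trivial \cite[Exp.~V, \S 2]{SGA1}. Third, over a
regular ring, an extension which is \'etale in codimension one is \'etale; this
is the purity theorem of Zariski and Nagata \cite[Exp.~X, 3.1]{SGA1}.

\begin{prop} \label{prop3.1}
  Let $A$ be a complete normal local domain of residue characteristic $p$. Let
  $T$ be its integral closure in a finite Galois extension of $K=\Frac(A)$ with
  group $G$. Let $\q$ be a $G$-stable prime of $T$, with inertia group $I$.
  Assume:
  \begin{enumerate}
  \item[(a)] every prime of height one contained in $\q$ has trivial inertia
    group,
  \item[(b)] $\I_\tau(T)=\q$ for some $\tau\in I$ of order prime to $p$,
  \item[(c)] the centralizer of $I$ in $G$ is contained in $I$.
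  \end{enumerate}
  If $A$ is a quotient, then $T/\q$ has a regular cover.
\end{prop}

\begin{proof}
  Let $C$ be a Galois regular cover of $A$. It is local, since $A$ is complete.
  Embed $E:=\Frac(C)$ and $F:=\Frac(T)$ into an algebraic closure of $K$, and
  let $U$ be the integral closure of $A$ in the Galois extension $EF/K$. Choose
  a prime $\Qf$ of $U$ over $\q$, and set $\Pf:=\Qf\cap C$ and $\p:=\q\cap A$.
  Let $J\subset\Gal(EF/K)$ be the inertia group of $\Qf$. It maps onto $I$. We
  show in three steps that $C/\Pf$ is a regular cover of $T/\q$.

  \smallskip\noindent
  \emph{Step 1: $U_\p$ is \'etale over $C_\p$.}
  Let $\rr\subset\p$ be a prime of $A$ of height one. As $\q$ is the only prime
  of $T$ over $\p$, all primes of $T$ over $\rr$ are contained in $\q$. By (a),
  $T_\rr$ is \'etale over $A_\rr$. Hence $C_\rr\otimes_{A}T$ is \'etale over
  $C_\rr$. In particular it is normal, and so $U_\rr$ is one of its direct
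  factors. Every prime of height one of $C_\p$ lies over such an $\rr$, because
  $A$ is normal. Therefore $U_\p$ is \'etale over $C_\p$ in codimension one, and
  the claim follows from purity. As a consequence,
  \begin{equation} \label{eq3.1}
     J\cap\Gal(EF/E)=1.
  \end{equation}

  \noindent
  \emph{Step 2: $C/\Pf$ is regular.}
  Lift $\tau$ to an element $\sigma\in J$. After replacing $\sigma$ by a
  suitable power, it is still a lift of $\tau$ and its order is prime to $p$. It
  acts on $C$, and $\Pf_0:=\I_\sigma(C)$ is contained in $\Pf$. By Lemma
  \ref{lem3.1} the ring $C/\Pf_0$ is regular and local, so $\Pf_0$ is prime. It
  suffices to show that $\Pf_0=\Pf$.

  The identity and $\sigma$ induce two homomorphisms
  \[
      U_\p\longrightarrow U_\Qf/\Pf_0U_\Qf .
  \]
  They agree on $C_\p$ by the definition of $\Pf_0$. They also agree modulo the
  maximal ideal of the target, since $\sigma\in J$. As $U_\p$ is unramified over
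  $C_\p$ and the target is local, they are equal. Restricting to $T$ and using
  (b), we obtain $\q\subset\Pf_0U_\Qf$. The map $C_\Pf\to U_\Qf$ is faithfully
  flat, so
  \[
      \p\subset\Pf_0U_\Qf\cap C=\Pf_0 .
  \]
  Thus $\Pf_0\subset\Pf$ are two primes of $C$ over $\p$. Since $C$ is finite
  over $A$, they coincide.

  \smallskip\noindent
  \emph{Step 3: $T/\q\subset C/\Pf$ inside $U/\Qf$.}
  Let $D$ be the decomposition group of $\Qf$ in $\Gal(EF/E)$. Both $D$ and $J$
  are normal in the decomposition group of $\Qf$ in $\Gal(EF/K)$; for $D$ this
  holds because $E/K$ is Galois. By \eqref{eq3.1} they commute. So the image of
  $D$ in $G$ centralizes $I$, and by (c) it is contained in $I$. This means that
  $D$ acts trivially on $T/\q$.

  By Step 1 the extension of residue fields $\kappa(\Qf)/\kappa(\Pf)$ is
  separable, hence Galois with group $D$. It follows that
  $T/\q\subset\kappa(\Pf)$. Finally, $T/\q$ is integral over $A/\p$, and $C/\Pf$
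  is integrally closed by Step 2. So $T/\q\subset C/\Pf$. This extension is
  finite, because $C/\Pf$ is finite over $A/\p$.
\end{proof}

\subsection{} \label{sec3.2}

We need two rings to play the role of $T/\q$. Let $k$ be algebraically closed of
characteristic $p$, and let $n\geq 2$ be prime to $p$.

\begin{lem} \label{lem3.2}
  Let $(\Lambda,a)$ be one of the following pairs:
  \begin{enumerate}
  \item[(i)] $\Lambda=k[[s_1,s_2]]$ and $a=s_1^{nd}-s_2^{nd}$, where $d\geq 2$
    is prime to $p$,
  \item[(ii)] $\Lambda=W(k)[[s_1,s_2,s_3,b]]/(ab-p)$ and $a=s_1^n+s_2s_3$.
  \end{enumerate}
  Then $\Lambda$ is regular, and $\Lambda':=\Lambda[w]/(w^n-a)$ is a complete
  normal local domain which has no regular cover.
\end{lem}

\begin{proof}
  In Case (ii) the ring $\Lambda$ is regular of dimension $4$, with parameters
  $s_1,s_2,s_3,b$. In both cases $a$ is a squarefree nonunit and $n$ is
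  invertible, so $\Lambda'$ is a complete normal local domain. Suppose that $C$
  is a regular cover of $\Lambda'$. Then $C$ is local with residue field $k$,
  and $\dim C=\dim\Lambda$.

  (i) Extend the order valuation of $\Lambda$ to $\Frac(C)$. The extension
  dominates $C$, and its residue field $\kappa$ has transcendence degree one
  over $k$. By \cite[Proposition 3]{Abhyankar}, such a valuation is the order
  valuation of an iterated quadratic transform of the two-dimensional regular
  local ring $C$. So $\kappa$ is a rational function field over $k$. The
  residues $\xi$ of $s_1/s_2$ and $\omega$ of $w/s_2^d$ lie in $\kappa$, the
  first is transcendental over $k$, and
  \[
      \omega^n=\xi^{nd}-1 .
  \]
  This curve has genus $(n-1)(nd-2)/2>0$, which contradicts L\"uroth's theorem.

  (ii) Let $\zeta\neq 1$ be an $n$th root of unity, and consider the ideals
  \[
     \rr_1:=(w-s_1,\,s_2),\qquad \rr_2:=(w-\zeta s_1,\,s_3)
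  \]
  of $\Lambda'$. The rings $\Lambda'/\rr_1=\Lambda/(s_2)$ and
  $\Lambda'/\rr_2=\Lambda/(s_3)$ are domains of dimension $3$. So a prime of $C$
  over $\rr_i$ has height one, and is generated by one element $c_i$. Then
  $C/(c_1,c_2)$ has dimension at least $2$. But it is finite over
  $\Lambda'/(\rr_1+\rr_2)=k[[b]]$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{negthm}} \label{sec4}

\subsection{} \label{sec4.1}

The three examples have the same shape. Let $q\geq 3$ be a power of $p$, let
$n:=q-1$, and let $\Lambda\subset\Lambda'$ be as in Lemma \ref{lem3.2}. In Case
(i) of that lemma we take $d:=q+1$, so that $a$ is the polynomial in
\eqref{eqY}. Let $B$ be a power series ring over $\Lambda$, and set
\[
     T:=B\otimes_\Lambda\Lambda'=B[w]/(w^n-a).
\]
This is a complete normal local domain. The group $\Delta:=\mu_n$ acts on it by
multiplying $w$, and $T^\Delta=B$. Let $\q\subset T$ be generated by the power
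series variables, so that $T/\q=\Lambda'$.

In each case we shall construct a finite abelian group $I$ of
$\Lambda'$-automorphisms of $T$ which preserves $\q$. It will be normalized by
$\Delta$, and $\Delta$ will act faithfully on it. We then set
\[
     G:=I\rtimes\Delta,\qquad A:=T^G\subset B .
\]
The inertia group of $\q$ is $I$, and Condition (c) of Proposition \ref{prop3.1}
holds. The inertia group of any prime contained in $\q$ is a subgroup of $I$. We
have to check that $A$ is a complete noetherian local ring over which $T$ is
finite, and that Conditions (a) and (b) hold. Then $B$ is a regular cover of the
normal domain $A$, whereas $A$ is not a quotient, by Proposition \ref{prop3.1}
and Lemma \ref{lem3.2}.

\subsection{Case (i): the hypersurface} \label{sec4.2}

Write $\varphi:=z^q-av^{q-1}z$ and $f:=u^2-u\varphi-v^{q+1}$. We have
\[
   \partial_uf=2u-\varphi,\qquad \partial_zf=auv^{q-1},\qquad
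   \partial_vf=-v^q-auv^{q-2}z .
\]
At a point of $Y$ with $v\neq 0$ we have $u\neq 0$, so $\partial_zf$ and
$\partial_vf$ cannot both vanish. At a singular point with $v=0$ we have
$u(u-z^q)=2u-z^q=0$, hence $u=z=0$. So the singular locus of the hypersurface
$Y$ has codimension at least two, and $Y$ is normal. It is irreducible, because
each component is finite and surjective over the $(s_1,s_2,v,z)$-space and
therefore contains the origin.

Let $X\subset\Aff^6_k$, with coordinates $s_1,s_2,x_1,x_2,y_1,y_2$, be defined
by
\begin{equation} \label{eq4.1}
   x_1^q-a\,y_2^{q-1}x_1=y_1,\qquad x_2^q-a\,y_1^{q-1}x_2=y_2 .
\end{equation}
It is finite and flat of degree $q^2$ over the $(s_1,s_2,y_1,y_2)$-space. It is
smooth at the origin, and every component passes through the origin, so $X$ is
integral. Define functions on $X$ by
\[
   u:=y_1^{q+1},\qquad u':=y_2^{q+1},\qquad v:=y_1y_2,\qquad
   z:=y_1x_1-y_2x_2 .
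\]
Then $uu'=v^{q+1}$, and \eqref{eq4.1} gives
\begin{equation} \label{eq4.2}
    z^q-av^{q-1}z=u-u' .
\end{equation}
Eliminating $u'$ yields \eqref{eqY}. So we obtain a morphism $X\to Y$. It is
finite, and it is surjective since both varieties have dimension $4$. The origin
of $X$ is the only point over the origin of $Y$. Hence the preimage of some open
neighborhood of the origin of $Y$ is a smooth variety.

The completed local ring of $X$ at the origin is $B=\Lambda[[x_1,x_2]]$, where
$\Lambda=k[[s_1,s_2]]$. The ring $T$ is obtained from $\Lambda'[[y_1,y_2]]$ by
adjoining $x_1,x_2$ subject to \eqref{eq4.1}, and $\q=(x_1,x_2)$ contains
$y_1,y_2$. We let $I:=\FF_q\times\mu_{q+1}$ act on $T$ as follows:
\begin{align*}
  c\in\FF_q&: & (x_1,x_2,y_1,y_2)&\mapsto(x_1+cwy_2,\;x_2+cwy_1,\;y_1,\;y_2),\\
  \zeta\in\mu_{q+1}&: & (x_1,x_2,y_1,y_2)&\mapsto
      (\zeta^{-1}x_1,\;\zeta x_2,\;\zeta y_1,\;\zeta^{-1}y_2).
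\end{align*}
These substitutions respect \eqref{eq4.1}, because $(cw)^q=a\,cw$ and
$\zeta^q=\zeta^{-1}$. They commute, and they fix $u,u',v,z$. Conjugation by
$\delta\in\Delta=\FF_q^\times$ sends $c$ to $\delta c$ and fixes $\zeta$. So we
are in the situation of Section \ref{sec4.1}, with $|G|=(q-1)q(q+1)$.

We claim that $A=\hat{\OO}_{Y,0}$. Consider the ring
\[
   R:=\Lambda[[y_1,y_2]]^{\mu_{q+1}}=\Lambda[[u,u',v]]/(uu'-v^{q+1}).
\]
The degree of $B$ over $R$ is $q^2(q+1)$. The normal domain $\hat{\OO}_{Y,0}$ is
a subring of $B$, and it is obtained from $R$ by adjoining $z$ subject to
\eqref{eq4.2}. So it has degree $q$ over $R$. It follows that $B$ has degree
$q(q+1)$ over $\hat{\OO}_{Y,0}$, which is then also the degree of $X\to Y$, and
that $T$ has degree $|G|$ over it. Since $\hat{\OO}_{Y,0}$ is normal and fixed
by $G$, the claim follows.

For $\zeta\neq 1$ in $\mu_{q+1}$ we have $\I_\zeta(T)=\q$, so Condition (b)
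holds. Suppose that a prime $\rr\subset\q$ has a nontrivial inertia group. This
group contains some $\zeta\neq 1$ in $\mu_{q+1}$ or some $c\neq 0$ in $\FF_q$.
In the first case $\rr=\q$. In the second case $\rr$ contains $wy_1$ and $wy_2$.
As $w\notin\q$, it contains $y_1$ and $y_2$, and \eqref{eq4.1} shows again that
$\rr=\q$. Since $\q$ has height two, Condition (a) holds. This proves (i).

\subsection{Case (ii): an image of projective space} \label{sec4.3}

Fix a prime $\ell\neq p$. We grade the ring
\[
   S:=k[s_0,s_1,s_2,x_1,x_2,y_1,y_2,w]/(w^{q-1}-a)
\]
by $\deg s_i=\deg y_i=1$, $\deg w=q+1$ and $\deg x_i=q+2$. Let $c\in\FF_q$ act
by $x_i\mapsto x_i+cwy_i$ for $i=1,2$, fixing the other variables. Let
$\mu_\ell$ multiply $x_1,x_2,y_1,y_2$ by scalars, and let $\Delta$ multiply $w$.
With $I:=\FF_q\times\mu_\ell$ this defines an action of $G=I\rtimes\Delta$ on
the normal graded domain $S$. So $Y:=\Proj S^G$ is a normal projective variety.
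It is a finite image of $\Proj S^\Delta$, which is a weighted projective space
of dimension $6$ and hence a finite image of $\PP^6_k$.

The chart $s_0\neq 0$ of $Y$ is the spectrum of $(S/(s_0-1))^G$. Its completed
local ring at the image of the origin is $A=T^G$, where $\Lambda=k[[s_1,s_2]]$
and $B=\Lambda[[x_1,x_2,y_1,y_2]]$. As before, $\Delta$ acts faithfully on $I$,
and $\I_\zeta(T)=\q$ for $\zeta\neq 1$ in $\mu_\ell$. A prime $\rr\subset\q$
whose inertia group contains some $c\neq 0$ contains $y_1$ and $y_2$, so it has
height at least two. Thus Conditions (a) and (b) hold, and $A$ is not a
quotient. This proves (ii).

\subsection{Case (iii): mixed characteristic} \label{sec4.4}

Take $q:=p$ if $p$ is odd and $q:=4$ if $p=2$, and let $(\Lambda,a)$ be as in
Lemma \ref{lem3.2} (ii). The ring $\Lambda$ has characteristic $0$, and $a$
divides $p$.

We use the classification of Oort and Tate \cite[Theorem 2]{OT} and Raynaud
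\cite[Th\'eor\`eme 1.4.1 and Corollaire 1.5.1]{Raynaud}. It provides, for every
family $(a_i)_{i\in\ZZ/m}$ of divisors of $p$ in a local $W(k)$-algebra, a
finite flat commutative group scheme of order $p^m$ defined by the equations
$X_i^p=a_iX_{i+1}$. Take the family $(a)$ if $p$ is odd and $(1,a)$ if $p=2$. We
obtain a commutative group scheme $H$ over $\Lambda$ with
\[
     \OO(H)=\Lambda[X]/(X^q-aX).
\]
The group $P:=H(\Lambda')$ consists of the $q$ points $X=0$ and $X=\delta w$,
$\delta\in\Delta$. So $\Delta$ acts faithfully on $P$. Over
$K':=\Frac(\Lambda')$ the group scheme $H$ becomes the constant group $P$.

Let $M:=\OO(H)\oplus\OO(H)$, a free $\Lambda$-module of rank $2q$ on which $H$
acts by translation. Let $B$ be the completion of $\Sym_\Lambda(M)$ at the
origin. The group $P$ acts linearly on $M\otimes_\Lambda\Lambda'$. For a prime
$\ell\neq p$, let $\mu_\ell$ act on it by scalars, and set $I:=P\times\mu_\ell$.
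Since the action of $H$ is defined over $\Lambda$, conjugation by $\Delta$
induces on $P$ the faithful action just described. So we are again in the
situation of Section \ref{sec4.1}.

The group $G$ acts $\Lambda$-linearly on the finitely generated
$\Lambda$-algebra $T_0:=\Sym_{\Lambda'}(M\otimes\Lambda')$, whose completion at
the origin is $T$. By Noether's theorem $T_0^G$ is noetherian and $T_0$ is
finite over it. Invariants commute with flat base change, so $A=T^G$ is the
completion of $T_0^G$ at the origin. Hence $A$ is a complete noetherian local
ring with residue field $k$, and $T$ is finite over it.

Condition (b) holds for any $\tau\neq 1$ in $\mu_\ell$. For Condition (a), note
that $T_\q$ is a regular local ring containing $K'$, and that every $K'$-basis
of $M\otimes K'$ is a regular system of parameters. As a representation of $I$,
the space $M\otimes K'$ is the sum of two copies of a faithful representation.
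So for $g\neq 1$ in $I$ the image of $g-1$ has dimension at least two, and
$\I_g(T)\,T_\q$ has height at least two. This is Condition (a), and the proof of
Theorem \ref{negthm} is complete. \qed

\end{document}
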